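\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qed}{\hfill {$\diamond$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\dom}{\rightarrow}
\newcommand{\smd}{semicomplete multipartite digraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A short proof of the longest generalized path theorem for
semicomplete multipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf semicomplete multipartite} if its vertices can be divided
into partite sets so that two vertices are adjacent exactly when they lie in
different sets. A {\bf generalized path} or {\bf generalized cycle} in such a
digraph may follow arcs and may also jump between vertices of the same partite
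set. Bang-Jensen, Wang and Yeo proved that a generalized path together with
disjoint generalized cycles never contains more arcs than a longest generalized
path, and that the latter can be found in polynomial time. We give a short,
self-contained proof. Turning the tail of each jump into a partite set of its
own reduces the theorem to merging an ordinary path with an ordinary cycle.
This is then done by a short induction in which the merged path must start
outside a prescribed partite set. The proof also allows the cost of a jump to
depend on its tail.\\

\noindent{\bf Keywords:} Semicomplete multipartite digraph; Generalized path;
Hamiltonian path; $\{0,1\}$-TSP problem
\end{abstract}

\section{Introduction}

A digraph $D=(V,A)$ is {\bf semicomplete multipartite}, with {\bf partite sets}
$V_1,\ldots,V_c$, if these sets partition $V$ and two vertices are joined by at
least one arc exactly when they lie in different sets. A {\bf jump} of $D$ is
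an ordered pair $uv$ of distinct vertices from the same partite set, and $u$ is
its {\bf tail}. A {\bf G-path} (generalized path) is a sequence
$v_1\cdots v_k$ of $k\geq 1$ distinct vertices in which each pair $v_iv_{i+1}$
is an arc or a jump. If $k\geq 2$ and we close the sequence by an arc or a jump
$v_kv_1$, we obtain a {\bf G-cycle}. The {\bf length} of a G-path or G-cycle
counts its arcs but not its jumps.

These notions are due to Bang-Jensen, Wang and Yeo \cite{BWY}, who describe
them as the collections of paths that remain when the jumps are deleted. They
considered the following special case of the path version of the directed
$\{0,1\}$-weighted travelling salesman problem (TSP).

\begin{problem}\label{prob:path}
Find, in a given \smd{}, a G-path through all vertices whose length is as large
as possible.
\end{problem}

Their solution \cite[Theorem 5.2]{BWY}, which is Theorem \ref{thm:main} below,
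extends Gutin's characterization of longest paths in \smd{}s \cite{G88,G93}. It
rests on a lemma for merging a G-path with a G-cycle \cite[Lemma 5.3]{BWY}. The
proof of that lemma is by contradiction. It separates two cases according to
whether a certain pair of arcs from the G-cycle to the G-path exists, analyses
an extremal such pair, and compares the arcs lost and gained in each of several
ways of splicing.

Our aim is to give a simpler proof. It has two steps. We dispose of all jumps
before any merging takes place, so that no gains and losses have to be compared
(Lemma \ref{lem:gmerge}). We then merge a real path and a real cycle by an
induction which only changes the front of a path (Lemma \ref{lem:merge}).
Gutin's theorem is not assumed, and the only result we quote is the polynomial
solvability of the assignment problem. The results of \cite{BWY} on longest
G-cycles are not considered here.

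Several ingredients have earlier sources. The digraph $D_X$ of Section
\ref{sec:prelim} comes from \cite[Section 8.1]{BWY}, where it is used for
G-cycles with a bounded number of jumps by trying all small sets $X$. Our
observation is that for G-paths a single set $X$, read off from the subdigraph
to be merged, is enough. Guo, Gutin, Lan, Shao, Yeo and Zhou
\cite[Theorem 1.3]{GGLSYZ} similarly add the missing arcs of an optimal factor
and then apply Gutin's theorem, in a problem where these arcs join different
partite sets. Without its conditions on the first vertex and on the order of
the vertices, Lemma \ref{lem:merge} is Gutin's result \cite{G88,G93}, and its
last move has counterparts in the proofs of \cite[Lemma 5.3]{BWY} and
\cite[Theorem 1.5]{GGLSYZ}. The latter theorem, whose proof uses a structure
theorem for cycle factors, gives Hamiltonian paths with ends in different
partite sets. As far as we know, the use of a forbidden partite set as an
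induction hypothesis is new.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:merge} treats
real paths and cycles. In Section \ref{sec:main} we deduce the theorem and
solve Problem \ref{prob:path}. Section \ref{sec:tsp} records an extension to
more general costs.

\section{Terminology and Preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel arcs, but 2-cycles are allowed. Paths and
cycles are directed, and $n$ denotes the number of vertices of $D$. We write
$u\dom v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. The
successor and predecessor of $v$ on a given path or cycle are $v^+$ and $v^-$,
and $C[u,v]$ is the path from $u$ to $v$ along the cycle $C$.

A {\bf 1-G-path-G-cycle subdigraph} $F$ consists of one G-path and any number
of G-cycles, possibly none, all vertex-disjoint. (G-cycles with one vertex
would contain no arcs, so admitting them would not affect Theorem
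\ref{thm:main}.) Let $\ell(F)$ be the number of arcs of $F$ and let $J(F)$ be
the set of tails of the jumps of $F$. Every vertex of $F$ other than the last
vertex of its G-path is the tail of exactly one arc or jump of $F$. Hence
\begin{equation}\label{eq:length}
\ell(F)=|V(F)|-1-|J(F)|.
\end{equation}

For $X\subseteq V$, let $D_X$ be obtained from $D$ by turning every jump with
tail in $X$ into an arc. A vertex of $X$ is then adjacent to all other
vertices, and $D-X$ is unchanged. So $D_X$ is again semicomplete multipartite:
its partite sets are the singletons $\{x\}$ with $x\in X$ and the non-empty
sets $V_i-X$.

For the algorithm we need the following classical fact.

\begin{theorem}\cite[Chapter 17]{Sch}\label{thm:assign}
Given an edge-weighted bipartite graph on $O(n)$ vertices which has a perfect
matching, one can find a perfect matching of maximum weight with $O(n^3)$
arithmetic operations.
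\end{theorem}

\section{Merging a path and a cycle}\label{sec:merge}

Let $C$ be a cycle and let $P$ be a path, possibly empty, which is disjoint
from $C$. A {\bf shuffle} of $P$ and $C$ is an ordering of $V(P)\cup V(C)$
which has both $P$ and $C[y,y^-]$ as subsequences, for some $y\in V(C)$.

\begin{lemma}\label{lem:merge}
Let $P$ and $C$ be as above in a \smd{}, and let $W$ be a partite set which
does not contain the first vertex of $P$ (any partite set if $P$ is empty).
Then some shuffle of $P$ and $C$ is a path starting outside $W$.
\end{lemma}

\pf We use induction on $|V(P)|$. Note that no two consecutive vertices of $C$
lie in $W$. If $P$ is empty, take $C[y,y^-]$ for any $y\in V(C)-W$. Otherwise
let $x$ be the first vertex of $P$. We may assume that
\begin{equation}\label{eq:W}
y^+\in W \quad\mbox{for every $y\in V(C)$ with $y\dom x$,}
\end{equation}
since otherwise $C[y^+,y]P$ is the required path.

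Apply the induction hypothesis to $P-x$ and $C$, with the partite set of $x$ in
the role of $W$. This is allowed because $x\dom x^+$ if $x^+$ exists. We get a
shuffle $Q$ of $P-x$ and $C$ which is a path and whose first vertex $z$ is
adjacent to $x$. If $x\dom z$, then $xQ$ is the required path.

Otherwise $z\dom x$ and $z\neq x^+$, so $z\in V(C)$. By (\ref{eq:W}) we have
$z^+\in W$, and hence $z,z^{++}\notin W$. As $x\notin W$, the vertices $x$ and
$z^+$ are adjacent, and (\ref{eq:W}) excludes $z^+\dom x$. Thus $x\dom z^+$.
Since $Q$ is a shuffle, its second vertex is $z^+$ or $x^+$, and in either case
$x$ dominates it. Inserting $x$ between the first two vertices of $Q$ now gives
the required path, which starts in $z\notin W$. \qed

The proof is a recursive algorithm which scans $C$ once for each vertex of $P$.
For non-empty $P$ it takes time $O(|V(P)|\,|V(C)|)$.

\section{Longest G-paths}\label{sec:main}

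We can now prove the theorem of Bang-Jensen, Wang and Yeo. Its last assertion
solves Problem \ref{prob:path}.

\begin{theorem}\cite{BWY}\label{thm:main}
In every \smd{} $D$, the length of a longest G-path equals the maximum of
$\ell(F)$ over all 1-G-path-G-cycle subdigraphs $F$. A longest G-path can be
found in time $O(n^3)$, and it can be chosen to contain all vertices of $D$.
\end{theorem}

The next lemma absorbs all G-cycles, and it does so without creating a jump
from any vertex that did not already have one.

\begin{lemma}\label{lem:gmerge}
From a 1-G-path-G-cycle subdigraph $F$ of $D$ one can construct, in time
$O(n^2)$, a G-path $Q$ with $V(Q)=V(F)$ and $J(Q)\subseteq J(F)$. In particular
$\ell(Q)\geq\ell(F)$.
\end{lemma}

\pf Put $X=J(F)$. In the \smd{} $D_X$, the members of $F$ are a real path and
real cycles. Merge the cycles into the path one at a time by Lemma
\ref{lem:merge}. (A suitable $W$ exists because a cycle meets at least two
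partite sets.) In total time $O(n^2)$ this yields a path $Q$ of $D_X$ with
$V(Q)=V(F)$. Each arc of $D_X$ is an arc of $D$ or a jump with tail in $X$, so
$Q$ is a G-path of $D$ with $J(Q)\subseteq X$. Now (\ref{eq:length}) gives
$\ell(Q)\geq\ell(F)$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}:}
A G-path is itself a 1-G-path-G-cycle subdigraph, so the equality follows from
Lemma \ref{lem:gmerge}.

To find an optimal $F$, take a new element $r$. Consider the permutations $\pi$
of $V\cup\{r\}$ such that $\pi(r)\neq r$ and such that $uv$ is an arc or a jump
whenever $u,v\in V$ are distinct and $\pi(u)=v$. These correspond exactly to
the 1-G-path-G-cycle subdigraphs: the cycle of $\pi$ through $r$, with $r$
deleted, is the G-path, the other non-trivial cycles are the G-cycles, and the
fixed points are the uncovered vertices. They are also the perfect matchings of
the bipartite graph formed by the permitted pairs $(u,\pi(u))$. Give weight 1
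to the arcs of $D$ and weight 0 to all other permitted pairs. Then Theorem
\ref{thm:assign} finds $F$ with $\ell(F)$ maximum, and Lemma \ref{lem:gmerge}
turns it into a longest G-path $Q$.

Finally, we add the missing vertices as in the usual proof of R\'edei's theorem
\cite{Red}. Insert a vertex $v\notin V(Q)$ just before the first vertex $u$ of
$Q$ for which $vu$ is an arc or a jump, or at the end if there is no such $u$.
If $v$ becomes the first vertex, no arc is lost. Otherwise its predecessor
dominates it, so we gain an arc and lose at most one. Repeating this gives, in
time $O(n^2)$, a longest G-path through all vertices. \qed

\section{Consequences for weighted TSP}\label{sec:tsp}

Lemma \ref{lem:gmerge} controls the tails of the jumps and not only their
number. This allows more general costs than the $\{0,1\}$-costs of
\cite[Section 9]{BWY}, which are the case $w\equiv 1$ below.

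\begin{corollary}
Let $D=(V,A)$ be a \smd{} and let $w$ be a non-negative rational function on
$V$. Let $S$ be the semicomplete digraph consisting of the arcs of $D$, each of
cost $0$, and the jumps $uv$ of $D$, each of cost $w(u)$. Then a Hamiltonian
path of minimum cost in $S$ can be found in polynomial time.
\end{corollary}

\pf The Hamiltonian paths of $S$ are the G-paths $Q$ of $D$ with $V(Q)=V$, and
the cost of $Q$ is $\sum_{u\in J(Q)}w(u)$. In the matching problem above,
forbid fixed points, give each jump $uv$ weight $-w(u)$ and give all other
permitted pairs weight 0. A perfect matching exists by Theorem \ref{thm:main}.
An optimal one gives a spanning 1-G-path-G-cycle subdigraph $F$ which minimizes
$\sum_{u\in J(F)}w(u)$, so no Hamiltonian path of $S$ is cheaper than $F$.
Lemma \ref{lem:gmerge} produces a Hamiltonian path $Q$ of $S$ with
$J(Q)\subseteq J(F)$, which is therefore optimal. \qed

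\end{document}
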